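# Fast-reaction Γ-limits for mass-action systems with boundary equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Peletier and Stephan proved EDP-convergence for fast-slow mass-action systems under two assumptions: each fast class contains exactly one equilibrium, and the slow manifold has a monotonicity property. We remove the second assumption and show that the first is necessary and sufficient for their limit formula. We then determine the Γ-limit whenever each fast class contains finitely many equilibria. It contains jump costs, and finiteness is necessary and sufficient for this formula. For curves on the slow manifold we obtain the Γ-limit for every network.

## 1. Setting and previous results

Let $I=\{1,\dots,n\}$ and $\mathbb R^n_+=[0,\infty)^n$. Consider finitely many reactions $\alpha^r\rightleftharpoons\beta^r$, $r\in R=R_{\rm sl}\sqcup R_{\rm fa}$, with $\alpha^r,\beta^r\in\mathbb N_0^n$ and $\gamma^r=\alpha^r-\beta^r$. The index $s$ always denotes a slow reaction. Fix $\kappa_r>0$ and $c_*\in(0,\infty)^n$, and put
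$$a_r(x)=\kappa_rc_*^{-\gamma^r/2}x^{\alpha^r},\qquad b_r(x)=\kappa_rc_*^{\gamma^r/2}x^{\beta^r},\qquad \sigma_r=\sqrt{a_rb_r}.$$
With $k_r=1$ for slow and $k_r=1/\varepsilon$ for fast reactions, the rate equation is
$$\dot c=\sum_r k_r\,(b_r(c)-a_r(c))\,\gamma^r. \tag{1}$$
It is the gradient flow of $\mathcal E(x)=\sum_i\big(x_i\log(x_i/c_{*,i})-x_i+c_{*,i}\big)$ for the dual dissipation potential
$$\mathcal R^*_\varepsilon(x,\xi)=\sum_rk_r\sigma_r(x)\,\mathsf C^*(\gamma^r\cdot\xi),\qquad \mathsf C^*(\zeta)=4\cosh(\zeta/2)-4 .$$

Let $\mathsf C$ be the Legendre transform of $\mathsf C^*$ and $\mathsf C(j|\sigma)=\sigma\mathsf C(j/\sigma)$. We set $\mathsf C(0|0)=0$ and $\mathsf C(j|0)=\infty$ for $j\ne0$. Let $S_{\rm sl}$ and $S_{\rm fa}$ be the sums of $2(\sqrt{a_r}-\sqrt{b_r})^2$ over the slow and the fast reactions, and let $S_\varepsilon=S_{\rm sl}+S_{\rm fa}/\varepsilon$.

A *flux* for $c\in W^{1,1}(0,T;\mathbb R^n_+)$ is a function $j\in L^1(0,T;\mathbb R^R)$ with $\dot c=\sum_rj_r\gamma^r$. Define
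$$\mathfrak D_\varepsilon(c,j)=\int_0^T\Big[\sum_r\mathsf C(j_r|k_r\sigma_r(c))+S_\varepsilon(c)\Big]dt,\qquad \mathfrak D_\varepsilon(c)=\inf_j\mathfrak D_\varepsilon(c,j),$$
with $\mathfrak D_\varepsilon(c)=\infty$ for $c\notin W^{1,1}$. By convex duality, this is the dissipation functional $\int[\mathcal R_\varepsilon(c,\dot c)+S_\varepsilon(c)]\,dt$ of [MPS].

Let $W$ be the span of all $\gamma^r$ and $V$ the span of the fast ones. Fix a linear surjection $Q:\mathbb R^n\to\mathbb R^m$ with kernel $V$. We use the following objects:

- the *fast classes* $\mathbf C_q=\{x\in\mathbb R^n_+:Qx=q\}$, for $q\in Q\mathbb R^n_+$;
- the set of *fast equilibria* $Z=\{S_{\rm fa}=0\}$;
- the minimizer $\Psi(q)$ of $\mathcal E$ on $\mathbf C_q$, and the *slow manifold* $M=\operatorname{im}\Psi\subset Z$.

If $q=Qc\in W^{1,1}$, a *slow flux* for $c$ is a function $j\in L^1(0,T;\mathbb R^{R_{\rm sl}})$ with $\dot q=\sum_sj_sQ\gamma^s$. Put
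$$\mathfrak I(c,j)=\int_0^T\Big[\sum_s\mathsf C(j_s|\sigma_s(c))+S_{\rm sl}(c)\Big]dt .$$
Then $\inf_j\mathfrak I(c,j)=\int[\mathcal R_{\rm eff}(c,\dot c)+S_{\rm sl}(c)]\,dt$, where $\mathcal R^*_{\rm eff}=\mathcal R^*_{\rm sl}+\chi_{V^\perp}$. Let $\mathfrak D_{\rm MPS}(c)$ be this value if $c$ is continuous, $Z$-valued and $Qc\in W^{1,1}$, and $\infty$ otherwise.

**Best previous results.** Mielke, Peletier and Stephan [MPS, Theorems 3.4 and 3.5] prove Mosco convergence $\mathfrak D_\varepsilon\to\mathfrak D_{\rm MPS}$ in $L^1$ along uniformly bounded sequences, and deduce EDP-convergence with tilting. They assume both of the following.

- **(UFEC)** Each fast class contains exactly one point of $Z$.
- **(PM)** There is $\bar q\in Q\mathbb R^n_+$ such that $\Psi(q+\theta\bar q)>0$ and $\Psi(q+\theta\bar q)\ge\Psi(q)$ componentwise, for all $q$ and all $\theta\in(0,1]$.

They expect that (PM) can be avoided, and suggest that a refined theory exists without (UFEC). Their Remark 3.10 describes the limit, which has jumps, for the single reaction $X\rightleftharpoons2X$ with no slow reactions.

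Gao and Stephan [GS] extend the Γ-convergence to large-deviation actions whose slow reactions need not satisfy detailed balance. They keep both assumptions and again raise the question of removing (PM). I know of no later result that removes either one. Section 8 shows that (PM) already fails for the binding of two ligands to a receptor.

## 2. New results

For $P\subset I$ let $\mathbb R^P$ be the corresponding coordinate subspace. A reaction is *inside* $P$ if all its species belong to $P$. Let $V_P$ be the span of the $\gamma^r$ of the fast reactions inside $P$.

Call $P$ *closed* if $\operatorname{supp}\alpha^r\subset P\iff\operatorname{supp}\beta^r\subset P$ for every fast $r$. This means that $I\setminus P$ is a siphon of the fast network [ADS]. Call a closed set *regular* if $V_P=V\cap\mathbb R^P$. Put
$$\Sigma=\bigcup\{Q\mathbb R^P_+: P\text{ closed and not regular}\}.$$
This is a finite union of closed polyhedral cones. The network is *regular* if $\Sigma=\emptyset$.

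Define the *jump cost*
$$d(x,y)=\inf\mathcal A(u,j),\qquad \mathcal A(u,j)=\int_0^\tau\Big[\sum_{r\in R_{\rm fa}}\mathsf C(j_r|\sigma_r(u))+S_{\rm fa}(u)\Big]dt .$$
The infimum runs over all $\tau\ge0$ and all absolutely continuous paths $u$ in $\mathbb R^n_+$ from $x$ to $y$ with $\dot u=\sum_{R_{\rm fa}}j_r\gamma^r$.

To capture initial and final layers, let $\mathbb X$ consist of curves $c\in L^\infty(0,T;\mathbb R^n_+)$ together with two *end values* $c(0-),c(T+)\in\mathbb R^n_+$. The functional $\mathfrak D_\varepsilon$ is infinite unless these are the traces of $c$. Convergence in $\mathbb X$ means uniform boundedness, convergence in $L^1$, and convergence of the end values. A curve *avoids* $\Sigma$ if $\operatorname{ess\,inf}_t\operatorname{dist}(Qc(t),\Sigma)>0$.

Suppose that $c$ has one-sided limits everywhere, that $c(t)\in Z$ for a.e. $t$, and that $Qc\in W^{1,1}$. Then we set
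$$\mathfrak D_0(c,j)=\mathfrak I(c,j)+\sum_{t\in[0,T]}d\big(c(t-),c(t+)\big),\qquad\mathfrak D_0(c)=\inf_j\mathfrak D_0(c,j).$$
If $c$ has no such representative, we set $\mathfrak D_0(c)=\infty$.

**Theorem 1.** For every network, $\mathfrak D_\varepsilon$ Γ-converges to $\mathfrak D_0$ at each $c\in\mathbb X$ that avoids $\Sigma$. The lower bound also holds with weak in place of strong $L^1$ convergence.

For a regular network the convergence therefore holds on all of $\mathbb X$. Moreover, in that case every uniformly bounded sequence with $\varepsilon\to0$ and bounded $\mathfrak D_\varepsilon$ has a convergent subsequence.

In the topology of [MPS], which ignores end values, one simply omits the terms $t=0,T$ from the sum.

**Theorem 2.** For every network, the strong Γ-limit of $\mathfrak D_\varepsilon$ in the topology of [MPS] exists and equals $\mathfrak D_{\rm MPS}(c)$ at each bounded curve with $c(t)\notin Z\setminus M$ for a.e. $t$. This includes all curves in $M$ and all a.e. positive curves.

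**Theorem 3 (sharpness).**

(a) The following are equivalent:

1. the network is regular;
2. each fast class contains finitely many equilibria;
3. $\mathfrak D_\varepsilon$ Γ-converges to $\mathfrak D_0$ on $\mathbb X$.

(b) The following are equivalent:

1. (UFEC) holds;
2. the network is regular, and for each closed $P$ some nonnegative vector in $V^\perp$ has support $I\setminus P$;
3. $\mathfrak D_\varepsilon\to\mathfrak D_{\rm MPS}$ in the sense of [MPS].

Tilting $\mathcal E$ by a linear function only changes $c_*$. It leaves $\sigma_r$, $\mathcal R_{\rm eff}$, $\Sigma$ and condition (b2) unchanged. So the theorems hold for every tilt with the same $\mathcal R_{\rm eff}$, and with $Z$, $S_{\rm sl}$, $d$ computed from the tilted $c_*$. In particular, **(UFEC) alone implies EDP-convergence with tilting.**

**Corollary 4.** Let the network be regular. Then $\mathcal E(c(T+))+\mathfrak D_0(c)\ge\mathcal E(c(0-))$ on $\mathbb X$. Equality implies
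$$\dot q=\sum_s(b_s(c)-a_s(c))Q\gamma^s\quad\text{a.e.},\qquad d(c(t-),c(t+))=\mathcal E(c(t-))-\mathcal E(c(t+))\quad\text{for all }t .$$
Solutions of (1) with arbitrary convergent initial data converge, along a subsequence, to a curve for which equality holds.

The proof also covers the actions of [GS]; see Corollary 12.

**What remains open.** For non-regular networks I do not determine the limit at curves outside Theorems 1 and 2. Section 8 shows that it can be nonlocal in time there, so no local formula covers all networks.

**Methods.** The lower bound follows the scheme of Agostiniani and Rossi [AR] for vanishing-viscosity limits with isolated critical points. The main new step is the recovery sequence in Section 6. The limit curve may switch infinitely often between boundary branches of $Z$, and it cannot be pushed into the interior while staying at equilibrium.

## 3. Preliminaries

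The letter $K$ denotes constants that may change from line to line. We use three standard results.

- **Ioffe's theorem** [FL, Theorem 7.5]. If $F\ge0$ is lower semicontinuous and convex in its second argument, then $\int F(u,v)\,dt$ is lower semicontinuous under strong $L^1$ convergence of $u$ and weak $L^1$ convergence of $v$.
- **Łojasiewicz's inequality** [BCR, Corollary 2.6.7]. If $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $\{f=0\}\subset\{g=0\}$, then $|g|^p\le K|f|$ for some $p$ and $K$.
- **Banach's indicatrix formula.** For absolutely continuous $f$, $\int\#f^{-1}(\rho)\,d\rho=\int|\dot f|\,dt$.

The function $\mathsf C(j|\sigma)$ is jointly lower semicontinuous. It is even, convex and superlinear in $j$, and decreases to $0$ as $\sigma\uparrow\infty$. Also $\mathsf C'(j)=2\operatorname{arsinh}(j/2)$, so $\mathsf C(j)\le2|j|\log(1+|j|)$. For $\sigma>0$, $\lambda\ge1$ and $0<\vartheta<1$,
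$$\mathsf C(j|\sigma)\le\mathsf C(j|\sigma')+2|j|\log^+(\sigma'/\sigma), \tag{2}$$
$$\mathsf C(\lambda j|\sigma)\le\lambda^2\mathsf C(j|\sigma),\qquad \mathsf C(j|\sigma/\lambda)\le\lambda\,\mathsf C(j|\sigma), \tag{3}$$
$$\mathsf C(j+j'|\sigma)\le(1-\vartheta)^{-1}\mathsf C(j|\sigma)+\vartheta^{-1}\mathsf C(j'|\sigma), \tag{4}$$
$$|j|\log^+(1/\sigma)\le\mathsf C(j|\sigma)+2. \tag{5}$$
Indeed, (2) follows from $-\partial_\sigma\mathsf C(j|\sigma)=2\sqrt{4+j^2/\sigma^2}-4\le2|j|/\sigma$. Concavity of $\mathsf C'$ on $[0,\infty)$ gives (3), and convexity then gives (4). Inequality (5) is Fenchel's inequality at $\zeta=\log^+(1/\sigma)$.

Define
$$\ell_r(x,j)=\sup_\zeta\big\{\zeta j-2k_ra_r(x)(e^{-\zeta/2}-1)-2k_rb_r(x)(e^{\zeta/2}-1)\big\}.$$
This function is nonnegative and lower semicontinuous. It vanishes exactly when $j=k_r(b_r(x)-a_r(x))$.

**Lemma 5.** For every curve $c$ with flux $j$,
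$$\int_0^T\sum_r\ell_r(c,j_r)\,dt=\mathfrak D_\varepsilon(c,j)+\mathcal E(c(T))-\mathcal E(c(0)).$$
Hence $\mathfrak D_\varepsilon(c)\ge|\mathcal E(c(T))-\mathcal E(c(0))|$, and solutions of (1) satisfy $\mathfrak D_\varepsilon(c)=\mathcal E(c(0))-\mathcal E(c(T))$. The same statements hold for $\mathcal A$ and the fast system.

*Proof.* For positive $x$, shifting $\zeta$ by $\log(a_r/b_r)=\gamma^r\cdot D\mathcal E(x)$ gives
$$\ell_r(x,j)=\mathsf C(j|k_r\sigma_r)+2k_r(\sqrt{a_r}-\sqrt{b_r})^2+j\log(a_r/b_r).$$
This proves the identity for $c+\delta\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

Let $\delta\downarrow0$ with $\varepsilon$ fixed. The right side converges by monotone convergence and continuity. The left side converges by Fatou's lemma and the bound $\ell_r(c+\delta\mathbf 1,j)\le\ell_r(c,j)+K\delta$. Time reversal gives the absolute value. ∎

The sign argument in the next lemma is in the spirit of Stewart's bound for scaled projections [St].

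**Lemma 6.** Let $U\subset\mathbb R^P$ be a subspace. For $x\in\mathbb R^n_+$ with support $P$, let $\pi_U(x)$ minimize $\mathcal E$ on $(x+U)\cap\mathbb R^n_+$. It is the unique point $y$ of this set with support $P$ and $\log(y/c_*)|_P\perp U$. Moreover,
$$|\pi_U(x)-\pi_U(x')|\le K\operatorname{dist}(x-x',U).$$

*Proof.* The first claim follows from coercivity, strict convexity, and the infinite slope of $t\log t$ at $0$.

For $\xi\in\mathbb R^P\cap U^\perp$ consider the closed cone
$$O_\xi=\{z\in\mathbb R^P:\ z_i\xi_i\ge0\text{ for all }i,\ \ z_i=0\text{ if }\xi_i=0\}.$$
It meets $U$ only at $0$. There are finitely many such cones, so $|z|\le K\operatorname{dist}(z,U)$ on their union. Two minimizers $y,y'$ satisfy $y-y'\in O_\xi$ with $\xi=(\log y-\log y')|_P$. ∎

Thus $\Psi_P(Qx):=\pi_{V\cap\mathbb R^P}(x)$ defines a Lipschitz map on $\{Qx:x\ge0,\ \operatorname{supp}x=P\}$. We fix a Lipschitz extension to $\mathbb R^m$ and record three consequences.

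**(F1)** A point $x$ with support $P$ lies in $Z$ exactly when $P$ is closed and $x=\pi_{V_P}(x)$. This restates the equations $a_r=b_r$. In particular $\Psi_P(Qx)\in Z$ whenever $P=\operatorname{supp}x$ is closed.

**(F2)** If $x\in Z$ and $Qx\notin\Sigma$, then $P=\operatorname{supp}x$ is regular and $x=\Psi_P(Qx)$. So $\mathbf C_q$ contains at most $2^n$ equilibria when $q\notin\Sigma$.

**(F3)** The point $\Psi(q)$ has the largest support $P$ occurring in $\mathbf C_q$, it lies in $Z$, and $\Psi$ is Lipschitz.

The support claim follows again from the infinite slope. The set $P$ is closed, since otherwise running one fast reaction slightly would enlarge the support. Hence $\Psi(q)\in Z$ by (F1). Finally, for $x\in\mathbf C_q$ let $\delta\downarrow0$ in $\mathcal E(\Psi_I(q+\delta Q\mathbf 1))\le\mathcal E(x+\delta\mathbf 1)$. This shows $\Psi=\Psi_I$ on $Q\mathbb R^n_+$.

## 4. The jump cost

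The cost $d$ is symmetric and satisfies the triangle inequality. By Lemma 5, $d(x,y)\ge|\mathcal E(x)-\mathcal E(y)|$.

We will use the following *excision*. Given a continuous path and $N$ closed balls, follow the path until it first meets a ball. Skip to the last time it lies in that ball, and repeat with the unused balls. This leaves at most $N+1$ pieces, which avoid all the balls except possibly at their endpoints. Consecutive pieces end and begin in a common ball.

**Lemma 7.** Let $B\subset\mathbb R^n_+$ be compact with $QB\cap\Sigma=\emptyset$. For every sufficiently large $p$ there is $K$ such that:

(a) for all $q$ and $h\in(0,1]$, the set $\{x\in B\cap\mathbf C_q:S_{\rm fa}(x)\le h^p\}$ is covered by $2^n$ balls of radius $Kh$;

(b) $d(x,y)\ge|x-y|^p/K$ for $x,y\in B$.

Moreover, for each $q\in Q\mathbb R^n_+\setminus\Sigma$:

(c) $d$ is finite and continuous on $\mathbf C_q\times\mathbf C_q$.

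*Proof.* (a) It suffices to treat small $h$. By Łojasiewicz's inequality on a cube containing $B$, each $x$ in the set is within $Kh$ of some $z\in Z$. For small $h$ we have $Qz\notin\Sigma$, so $z=\Psi_P(Qz)$ for some $P$ by (F2). Since $|Qz-q|\le Kh$, we get $|x-\Psi_P(q)|\le Kh$.

(b) We may assume $d(x,y)<1$ and $x\neq y$. By Lemma 5, paths from $B$ with action at most $1$ stay in a compact set $B'$ with $QB'=QB$. Apply (a) to $B'$ with an exponent $p'$ and $h=|x-y|/K'$. Choose $K'$ so large that the diameters of the balls sum to at most $|x-y|/2$.

Any such path from $x$ to $y$ then has length at least $|x-y|/2$ outside the balls. There $S_{\rm fa}\ge h^{p'}$. Use $\mathsf C(j|\sigma_r)\ge\zeta|j|-K\zeta^2$, valid for $0\le\zeta\le1$, with $\zeta$ a small multiple of $h^{p'/2}$. It shows that the integrand of $\mathcal A$ is at least $h^{p'/2}|\dot u|/K$ outside the balls. Hence $d(x,y)\ge|x-y|^{1+p'/2}/K$.

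(c) Let $z=\Psi(q)$. Its support $P$ is regular and $\mathbf C_q\subset\mathbb R^P$, so differences of points of $\mathbf C_q$ lie in $V_P$. Let $x\ne y$ lie in a bounded part of $\mathbf C_q$, and put $h=\min(1,|x-y|)$. Take the piecewise affine path through
$$x,\quad(1-h)x+hz,\quad(1-h)y+hz,\quad y$$
at times $0,h,2h,3h$. It has bounded fluxes through fast reactions inside $P$, and $u_i(t)\ge z_i\min(t,h,3h-t)$. By (2), $d(x,y)\le Kh(1+\log(1/h))$. The triangle inequality gives continuity. ∎

**Lemma 8.** Let $u^\nu\in W^{1,1}(0,\tau_\nu;\mathbb R^n_+)$ be uniformly bounded, with
$$\dot u^\nu=\sum_{r\in R_{\rm fa}}j^\nu_r\gamma^r+e^\nu,\qquad\|e^\nu\|_{L^1}\to0 .$$
Suppose $u^\nu(0)\to x$, $u^\nu(\tau_\nu)\to y$ and $q=Qx\notin\Sigma$. Then $d(x,y)\le\liminf\mathcal A(u^\nu,j^\nu)$.

*Proof.* We may assume that the actions converge to a finite number $A_0$. Note that $Qu^\nu\to q$ uniformly.

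Excise the balls of radius $\rho$ around the finitely many points of $Z\cap\mathbf C_q$. By compactness, $S_{\rm fa}(u^\nu)$ is bounded below by a positive constant outside these balls for large $\nu$. So the remaining pieces have bounded durations. By superlinearity, their fluxes are equi-integrable.

Pass to a subsequence along which the list of balls used is fixed and the durations converge. Translate each piece to start at time $0$, and extend it as a constant with zero flux. Along a further subsequence the pieces converge uniformly and their fluxes converge weakly in $L^1$.

The limit pieces lie in $\mathbf C_q$ and are admissible in the definition of $d$. By Ioffe's theorem and uniform convergence, their total action on the limiting time intervals is at most $A_0$. They connect $x$ to $y$ apart from at most $2^n$ gaps, each of length at most $2\rho$. Let $\rho\to0$ and use Lemma 7(c). ∎

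## 5. Compactness and the lower bound

**Proposition 9.** Along a sequence $\varepsilon\to0$, let $c^\varepsilon$ be uniformly bounded and let $\mathfrak D_\varepsilon(c^\varepsilon,j^\varepsilon)$ be bounded. Then, along a subsequence, $j^\varepsilon_s\rightharpoonup j_s$ in $L^1$ and $Qc^\varepsilon\to q$ uniformly, with $\dot q=\sum_sj_sQ\gamma^s$.

If $q([0,T])\cap\Sigma=\emptyset$, then along a further subsequence $c^\varepsilon\to c$ pointwise and in $\mathbb X$, and
$$\mathfrak D_0(c,j)\le\liminf\mathfrak D_\varepsilon(c^\varepsilon,j^\varepsilon).$$

*Proof.* The $\sigma_s(c^\varepsilon)$ are bounded, so the slow fluxes are equi-integrable. This gives the first claim.

Let $\mu^\varepsilon$ be the measure on $[0,T]$ with density
$$\sum_{r\in R_{\rm fa}}\mathsf C(j_r^\varepsilon|\sigma_r(c^\varepsilon)/\varepsilon)+S_{\rm fa}(c^\varepsilon)/\varepsilon .$$
We may assume that $\mu^\varepsilon$ converges weakly to a measure $\mu$.

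Let $t_\nu\le t'_\nu$ with $t'_\nu-t_\nu\to0$. Let $(x_\nu,y_\nu)$ be a cluster point of $(c^\varepsilon(t_\nu),c^\varepsilon(t'_\nu))$ as $\varepsilon\to0$, and suppose $(x_\nu,y_\nu)\to(x,y)$. We claim that
$$d(x,y)\le\liminf_\nu\mu([t_\nu,t_\nu']). \tag{6}$$
Choose $\varepsilon_\nu$ so that the two values are within $1/\nu$ of $x_\nu,y_\nu$, and so that $\mu^{\varepsilon_\nu}([t_\nu,t'_\nu])\le\mu([t_\nu,t'_\nu])+1/\nu$. In the time variable $(t-t_\nu)/\varepsilon_\nu$, this mass is the action $\mathcal A$. The slow fluxes form an error $e^\nu$ that tends to $0$ in $L^1$ by equi-integrability. Lemma 8 gives (6).

Extract a subsequence such that $c^\varepsilon(t)\to c(t)$ on a countable dense set $D$ containing $0$, $T$ and the atoms of $\mu$. For $t\notin D$, choose $t'_\nu\in D$ with $t'_\nu\downarrow t$ and $c(t'_\nu)\to y$. By (6) and Lemma 7(b), every cluster point of $c^\varepsilon(t)$ equals $y$. So $c^\varepsilon$ converges everywhere, and hence in $\mathbb X$, with end values $c(0-)=c(0)$ and $c(T+)=c(T)$.

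If $t_\nu,t'_\nu$ tend to $t$ strictly from the same side, then $\mu([t_\nu,t'_\nu])\to0$. By (6), $c$ therefore has one-sided limits. Applying (6) to intervals shrinking to $t$ gives
$$d(c(t-),c(t+))\le\mu(\{t\})\qquad(0\le t\le T).$$
Thus the jump sum is at most $\mu([0,T])=\lim\mu^\varepsilon([0,T])$.

Since $\int S_{\rm fa}(c^\varepsilon)\,dt\le K\varepsilon$, we have $c\in Z$ a.e. Finally, Ioffe's theorem bounds $\mathfrak I(c,j)$ by the lower limit of the slow part of $\mathfrak D_\varepsilon(c^\varepsilon,j^\varepsilon)$. ∎

## 6. Recovery sequences

**Proposition 10.** Let $c\in\mathbb X$ avoid $\Sigma$, and let $\mathfrak D_0(c,j)<\infty$. There are curves $c^\varepsilon\to c$ in $\mathbb X$ with fluxes $j^\varepsilon$ such that
$$\limsup_{\varepsilon\to0}\mathfrak D_\varepsilon(c^\varepsilon,j^\varepsilon)\le\mathfrak D_0(c,j),\qquad\int_0^Tj_s^\varepsilon\,dt\to\int_0^Tj_s\,dt .$$

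Put $\Lambda=\log(1/\varepsilon)$. The idea is that, after adding $\varepsilon^4$ to each concentration, any displacement in $W$ can be forced at cost $O(\Lambda)$ per unit length. We set the small species to zero, choosing the thresholds so that all forced corrections have total length $o(1/\Lambda)$.

*Proof.* Take $c$ right-continuous on $[0,T)$, so that $c(t)\in Z$ there, and let $q=Qc$. All values $c(t\pm)$ lie in one affine space $A=c(0)+W$. Let
$$B=\big\{x\in\mathbb R^n_+:Qx\in q([0,T]),\ \ \mathcal E(x)\le\sup_t\mathcal E(c(t\pm))+\mathfrak D_0(c,j)+1\big\}.$$
Fix $p\geq1$ as in Lemma 7 for $B$, with $p\ge|\alpha^r|_1,|\beta^r|_1$ for all $r$. By Lemma 7(b),
$$c\text{ has at most }K\rho^{-p}\text{ jumps of size at least }\rho. \tag{7}$$
Below, $\varepsilon$ is small and $K$ does not depend on $\varepsilon$.

**Step 1: forced motion.** For a path $u$ with flux $J$, call
$$\int\Big[\sum_r\mathsf C\big(J_r\,\big|\,k_r\sigma_r(u+\varepsilon^4\mathbf 1)\big)+S_\varepsilon(u)\Big]dt$$
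its *cost*. The cost is at most $\mathfrak D_\varepsilon(u,J)$. The functions $S_{\rm sl}$ and $S_{\rm fa}$ are locally $\frac12$-Hölder. So, for bounded paths of bounded duration, the cost differs from $\mathfrak D_\varepsilon(u+\varepsilon^4\mathbf 1,J)$ by $O(\varepsilon)$.

Fix a linear map $F:W\to\mathbb R^R$ with $\sum_rF_r(w)\gamma^r=w$. Since $\sigma_r(x+\varepsilon^4\mathbf 1)\ge\kappa_r\varepsilon^{4p}$, inequalities (2) and (3) give
$$\sum_r\mathsf C\big(F_r(w)\,\big|\,k_r\sigma_r(x+\varepsilon^4\mathbf 1)\big)\le K\big(\mathsf C(|w|)+\Lambda|w|\big). \tag{8}$$
For $x,y$ in a bounded part of $A\cap\mathbb R^n_+$, the *forced segment* from $x$ to $y$ is the straight segment run at speed $1/\varepsilon$ with flux $F(\dot u)$. Its duration is $\varepsilon|x-y|$ and its total flux $\int|J|\,dt$ is at most $K|x-y|$. By (8) and $S_\varepsilon\le K/\varepsilon$, its cost is at most $K\Lambda|x-y|$.

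**Step 2: a single jump.** Put $h=\varepsilon^{1/(2p)}$. We claim that, for each $t$, one can join $c(t-)$ to $c(t+)$ with
$$\text{cost}\le d(c(t-),c(t+))+K\Lambda h,\qquad\text{duration and total slow flux}\le Kh. \tag{9}$$
Take a fast path with action at most $d(c(t-),c(t+))+h$. By Lemma 5 it stays in $B$. Excise the balls of Lemma 7(a).

Outside the balls $S_{\rm fa}\ge h^p=\sqrt\varepsilon$, so the remaining pieces have total duration at most $K/\sqrt\varepsilon$. Speed them up by the factor $1/\varepsilon$. They now take time at most $K\sqrt\varepsilon\le Kh$, and their cost exceeds their original action by at most $Kh$. Close the at most $2^n$ gaps by forced segments. This proves (9).

**Step 3: thresholds.** Consider the $L=n2^n$ absolutely continuous functions $f(t)=\Psi_P(q(t))_i$, where $P\subset I$ and $i\in I$. By (F2), each $c_i(t)$ equals one of the values $f(t)$. The function $N(\rho)=\sum_f\#f^{-1}(\rho)$ is integrable by the indicatrix formula.

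For $l=0,\dots,L+1$ put $\theta_l=(2p+2)^{l-L-1}/(8p^2)$. The interval $[\varepsilon^{2\theta_l},\varepsilon^{\theta_l}]$ has measure $\theta_l\Lambda$ with respect to $d\rho/\rho$. It therefore contains a point $\rho_l$ with
$$\Lambda\rho_lN(\rho_l)\le\frac1{\theta_l}\int_0^{\varepsilon^{\theta_l}}N(\rho)\,d\rho\longrightarrow0. \tag{10}$$
The choice of exponents gives
$$\rho_{l+1}\le\rho_l^{p+1},\qquad\rho_{L+1}^{-p}\le h^{-1/2}. \tag{11}$$

For $t\in(0,T)$, at least one of the $L+1$ disjoint intervals $(\rho_{l+1},\rho_l]$ contains no value $f(t)$. Let $l(t)$ be the least such index, and put
$$P(t)=\{i:c_i(t)>\rho_{l(t)}\}.$$
Call $(l(t),P(t))$ the *type* of $t$. Species outside $P(t)$ have concentration at most $\rho_{l(t)+1}$.

The type is locally constant, except possibly when some $f$ equals a threshold or $c$ jumps by at least $\rho_{L+1}$. By (7), (10) and (11), there are at most $Kh^{-1/2}$ such times. Let $\mathcal T$ consist of $0$, $T$, and those exceptional times whose left and right types differ. Between consecutive points of $\mathcal T$, the type is constant off a finite set.

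**Step 4: removing the small species.** Let $t$ have type $(l,P)$ and put $x=c(t)$.

The set $P$ is closed. Otherwise some fast reaction would have one of $a_r(x),b_r(x)$ at least $\rho_l^p/K$ and the other at most $K\rho_{l+1}$. By (11) this contradicts $x\in Z$.

Let $x^P$ be $x$ with the coordinates outside $P$ set to zero. Since $P$ is closed, $x^P\in Z$. Also $|x-x^P|\le K\rho_{l+1}$, so $Qx^P\notin\Sigma$. By (F2), $P$ is regular and $x^P=\Psi_P(Qx^P)$.

Next we restore the conservation laws of the full network. The projection of $A$ to $\mathbb R^{I\setminus P}$ is one of finitely many fixed affine spaces, and it comes within $K\rho_1$ of $0$. For small $\varepsilon$ it must contain $0$. So $A\cap\mathbb R^P\neq\emptyset$, and linear algebra gives $\operatorname{dist}(x,A\cap\mathbb R^P)\le K\rho_{l+1}$.

Let $\Pi_P$ be the orthogonal projection of $\mathbb R^m$ onto the affine space $Q(A\cap\mathbb R^P)$. The points $\Pi_Pq(t)$ and $Qx^P$ lie in $Q\mathbb R^P$, at distance at most $K\rho_{l+1}$. Hence $\Pi_Pq(t)=Qy$ for some $y\in\mathbb R^P$ with $|y-x^P|\le K\rho_{l+1}$. This $y$ is positive on $P$, because $x_i>\rho_l$ there. Define
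$$u(t)=\Psi_P(\Pi_Pq(t)).$$
By (F1), the inclusion $V\subset W$, and the Lipschitz continuity of $\Psi_P$,
$$u(t)\in Z\cap A\cap\mathbb R^P,\qquad|u(t)-c(t)|\le K\rho_{l+1}. \tag{12}$$

On each interval between consecutive points of $\mathcal T$, we define $u$ using the type of that interval. Then $u$ is absolutely continuous there with $|\dot u|\le K|j|$, and (12) extends to the one-sided limits at the ends.

**Step 5: the cost of $u$.** Consider an interval of type $(l,P)$. The linear part of $\Pi_P$ projects onto $Q(W\cap\mathbb R^P)$. It thus fixes $Q\gamma^s$ for every $s$ inside $P$. Consequently
$$\dot u=\sum_{s\text{ inside }P}j_s\gamma^s+w+v,$$
where
$$w\in W\cap\mathbb R^P,\quad|w|\le K\sum_{s\text{ not inside }P}|j_s|,\qquad v\in V\cap\mathbb R^P,\quad|v|\le K|j| .$$
Since $P$ is regular, $v$ is generated by fluxes of size at most $K|j|$ through fast reactions inside $P$. All these choices can be made by fixed linear maps, so they are measurable.

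Let $J'$ consist of these fast fluxes and the $j_s$ with $s$ inside $P$, its other components being zero. Give $u$ the flux $J=J'+F(w)$. We estimate three contributions, each integrated over $[0,T]$.

*Slow part of $J'$.* By (11) and (12), $u_i/c_i\to1$ uniformly for $i\in P$. By (3), this part costs at most $(1+o(1))\int\sum_s\mathsf C(j_s|\sigma_s(c))\,dt$.

*Fast part of $J'$.* For fast $r$ inside $P$, (11) gives $k_r\sigma_r(u)\ge\rho_{L+1}^p/(K\varepsilon)\to\infty$. Since $\mathsf C(|j|)$ is integrable, this cost tends to $0$ by dominated convergence.

*Forced part $F(w)$.* If $s$ is not inside $P$, then $\sigma_s(c)\le K\varepsilon^{\theta_1/2}$, so $\Lambda\le K\log^+(1/\sigma_s(c))$. Also $j_s=0$ a.e. where $\sigma_s(c)=0$. Therefore
$$\int_0^T\big[\mathsf C(|w|)+\Lambda|w|\big]dt\le K\sum_s\int_{\{0<\sigma_s(c)\le K\varepsilon^{\theta_1/2}\}}\Big[\mathsf C(j_s)+|j_s|\log^+\frac1{\sigma_s(c)}\Big]dt .$$
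The integrand is integrable by (5), and the domains shrink to the empty set. By (8), the forced part costs $o(1)$.

Finally, (12) gives $S_\varepsilon(u)=S_{\rm sl}(u)=S_{\rm sl}(c)+o(1)$. Combine these estimates using (4), letting first $\varepsilon\to0$ and then $\vartheta\to0$. The total cost of $u$ is at most $\mathfrak I(c,j)+o(1)$. The same estimates give $J_s\to j_s$ in $L^1$.

**Step 6: gluing.** At each $t\in\mathcal T$ insert, in this order:

1. the forced segment from $u(t-)$ to $c(t-)$, omitted at $t=0$;
2. the path of Step 2 from $c(t-)$ to $c(t+)$;
3. the forced segment from $c(t+)$ to $u(t+)$, omitted at $t=T$.

Since $\#\mathcal T\le Kh^{-1/2}$, the paths of Step 2 cost at most $\sum_td(c(t-),c(t+))+K\Lambda h^{1/2}$ in total.

To estimate the segments, take an interior $t\in\mathcal T$ and let $l$ be the smaller of its left and right indices. By (12), both segments have length at most $K\rho_{l+1}$. There are two cases.

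- The indices differ. Then $(\rho_{l+1},\rho_l]$ contains a value of some $f$ on one side of $t$ and none on the other. By continuity, some $f(t)$ equals $\rho_l$ or $\rho_{l+1}$.
- The indices agree. Then the sets $P$ differ, so $c$ jumps by at least $\rho_l/2$.

By (7), (10) and (11), the total length of the segments is at most
$$K\rho_1+K\sum_{l=0}^L\rho_{l+1}\big(N(\rho_l)+N(\rho_{l+1})+\rho_l^{-p}\big)=o(1/\Lambda).$$
Their total cost is therefore $o(1)$.

The concatenated path is uniformly bounded and runs from $c(0-)$ to $c(T+)$. Its cost is at most $\mathfrak D_0(c,j)+o(1)$. The inserted parts have total duration $o(1)$ and total slow flux $o(1)$.

Rescale time linearly to $[0,T]$. By (3), this multiplies the cost by at most $1+o(1)$, and it preserves the integrals of the fluxes. Add $\varepsilon^4\mathbf 1$ and call the result $c^\varepsilon$. Step 1 gives the required bound on $\mathfrak D_\varepsilon$.

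Outside a set of measure $o(1)$, we have $c^\varepsilon(t)=c(t')+o(1)$ with $|t'-t|=o(1)$, uniformly in $t$. Since $c$ is bounded and continuous almost everywhere, $c^\varepsilon\to c$ in $\mathbb X$. ∎

**Proof of Theorem 1.** Proposition 10 gives the upper bound when $\mathfrak D_0(c)<\infty$, and otherwise there is nothing to prove.

For the lower bound, pass to a subsequence that attains a finite lower limit, choose almost optimal fluxes, and apply Proposition 9. Even under weak convergence we have $q=Qc$ a.e., so $q$ does not meet $\Sigma$. The pointwise limit is then a representative of $c$, and the bound follows. Compactness is Proposition 9 with $\Sigma=\emptyset$. ∎

## 7. The remaining proofs

**Lemma 11.** For $x$ in a bounded subset of $M$ and small $\delta>0$, the point $u=\Psi(Qx+\delta Q\mathbf 1)$ satisfies $|u-x|\le K\delta$ and $u_i\ge\delta^K$ for all $i$.

*Proof.* The first bound is (F3). Put $y=x+\delta\mathbf 1$. The point $u$ is positive and $(y-u)\cdot\log(u/c_*)=0$. Hence
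$$\sum_i(y_i-u_i)\log(y_i/u_i)=(y-u)\cdot\log(y/c_*)\le K\delta\log(1/\delta).$$
Every term on the left is nonnegative. If $u_i\le\delta/2$, the $i$-th term is at least $\frac\delta2\log(\delta/u_i)$. This gives the second bound. ∎

**Proof of Theorem 2.** Let $c^\varepsilon\to c$ strongly with bounded $\mathfrak D_\varepsilon$. Then $c\in Z$ a.e., and $q=Qc\in W^{1,1}$ by the first part of Proposition 9. The hypothesis gives $c=\Psi(q)$ a.e., and this curve is continuous. Ioffe's theorem gives the lower bound.

For the upper bound, let $c=\Psi(q)$ and $\mathfrak I(c,j)<\infty$. Put $u^\delta=\Psi(q+\delta Q\mathbf 1)$, which has the same slow flux $j$. By Lemma 11, either $u^\delta_i\ge c_i/2$, or $c_i\le2K\delta$ and $u_i^\delta\ge(c_i/2K)^K$. Also $\sigma_s(c)\le Kc_i^{1/2}$ for every species $i$ of the reaction $s$. Hence, where $\sigma_s(c)>0$,
$$\log^+\frac{\sigma_s(c)}{\sigma_s(u^\delta)}\le K\Big(1+\log^+\frac1{\sigma_s(c)}\Big),$$
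and the left side tends to $0$ as $\delta\to0$. Now (2), (5) and dominated convergence give $\limsup_{\delta\to0}\mathfrak I(u^\delta,j)\le\mathfrak I(c,j)$.

For fixed $\delta$, the curve $u^\delta$ is absolutely continuous, lies in $Z$, and is bounded away from the boundary. The vector $\dot u^\delta-\sum_sj_s\gamma^s\in V$ is generated by fast fluxes of size at most $K|j|$. Their contribution tends to $0$ as $\varepsilon\to0$, by dominated convergence. Thus $\limsup_\varepsilon\mathfrak D_\varepsilon(u^\delta)\le\mathfrak I(u^\delta,j)$, and a diagonal sequence finishes the proof. ∎

**Proof of Theorem 3.** (a) Condition 1 implies 2 by (F2), and 3 by Theorem 1.

Suppose that $P$ is closed and not regular. Let $x=c_*^P$ be $c_*$ with the coordinates outside $P$ set to zero, and take $v\in(V\cap\mathbb R^P)\setminus V_P$. For small $\theta_0>0$,
$$x(\theta)=\pi_{V_P}(x+\theta v),\qquad0\le\theta\le\theta_0,$$
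is an injective Lipschitz arc in $Z\cap\mathbf C_{Qx}$. So 2 fails.

The point $x(0)=x$ is the unique minimizer of $\mathcal E$ on $\mathbb R^P_+$. Hence $\Delta=\mathcal E(x(\theta_0))-\mathcal E(x)>0$. Let $c$ be a Lipschitz curve that traverses the arc $\nu$ times, back and forth. Since $Qc$ is constant,
$$\mathfrak D_0(c)=\mathfrak D_{\rm MPS}(c)\le T\max_\theta S_{\rm sl}(x(\theta)).$$
Any sequence converging to $c$ has a subsequence converging a.e. Lemma 5 on subintervals therefore gives $\liminf\mathfrak D_\varepsilon(c^\varepsilon)\ge\nu\Delta$. For large $\nu$, neither $\mathfrak D_0$ nor $\mathfrak D_{\rm MPS}$ is the Γ-limit at $c$.

(b) *1 ⇒ 2.* Regularity follows from (a). For closed $P$, the point $c_*^P$ lies in $Z$, so it equals $\Psi(Qc_*^P)$. By (F3), $P$ is the largest support in its class. Thus the projection of $V$ to $\mathbb R^{I\setminus P}$ contains no nonzero nonnegative vector. By Stiemke's alternative, it is orthogonal to a strictly positive vector of $\mathbb R^{I\setminus P}$.

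*2 ⇒ 1.* Let $x\in Z$ have support $P$. The conservation law confines the class of $x$ to $\mathbb R^P$. By (F2), $x=\Psi_P(Qx)=\Psi(Qx)$.

*1 ⇒ 3.* Theorem 1 applies. Curves with finite $\mathfrak D_0$ equal $\Psi(q)$ on $(0,T)$, so they have no interior jumps.

*3 ⇒ 1.* The network is regular by the proof of (a). Suppose a class contains two equilibria. A step function between them has a finite Γ-limit, by Theorem 1 and Lemma 7(c). But $\mathfrak D_{\rm MPS}$ is infinite there. ∎

**Proof of Corollary 4.** The inequality follows by applying Lemma 5 to a recovery sequence.

If equality holds, then $\int\sum_r\ell_r(c^\varepsilon,j_r^\varepsilon)\,dt\to0$ along that sequence. Take a weak limit $j$ of the slow fluxes as in Proposition 9. Ioffe's theorem gives $\ell_s(c,j_s)=0$ a.e., which is the equation for $q$.

Next apply the inequality on $[0,t]$ with final value $c(t-)$, and on $[t,T]$ with initial value $c(t+)$. Comparing with the equality on $[0,T]$ gives $d(c(t-),c(t+))\le\mathcal E(c(t-))-\mathcal E(c(t+))$. The reverse inequality always holds.

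By Lemma 5, solutions of (1) with convergent initial data are uniformly bounded and satisfy $\mathcal E(c^\varepsilon(T))+\mathfrak D_\varepsilon(c^\varepsilon)=\mathcal E(c^\varepsilon(0))$. Theorem 1 gives a subsequential limit with $\mathcal E(c(T+))+\mathfrak D_0(c)\le\mathcal E(c(0-))$, hence with equality. ∎

### Slow reactions without detailed balance

Replace $a_s,b_s$ by $e^{\omega_s/2}a_s$ and $e^{-\omega_s/2}b_s$, with arbitrary $\omega_s\in\mathbb R$. This allows all positive slow rate constants and does not change $\sigma_s$. Define $S_{\rm sl}$ and $\ell_s$ using the new rates. The action studied in [GS] is $\mathfrak L_\varepsilon(c)=\frac12\inf_j\int\sum_r\ell_r(c,j_r)\,dt$.

**Corollary 12.** Theorem 1 holds for $\mathfrak L_\varepsilon$, with the limit $\mathfrak L_0$ given by
$$2\mathfrak L_0(c)=\mathcal E(c(T+))-\mathcal E(c(0-))+\inf_j\Big[\mathfrak D_0(c,j)+\sum_s\omega_s\int_0^Tj_s\,dt\Big].$$

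*Proof.* The identity of Lemma 5 gains the term $\sum_s\omega_s\int j_s\,dt$ on its right side. For uniformly bounded curves, superlinearity shows that a bound on the left side bounds $\mathfrak D_\varepsilon(c,j)$. Propositions 9 and 10 do not use detailed balance of the slow reactions, and both give convergence of $\int j_s^\varepsilon\,dt$. ∎

## 8. Examples

**(UFEC) does not imply (PM).** Take the fast reactions $X_1+X_2\rightleftharpoons X_3$ and $X_1+X_3\rightleftharpoons X_4$, with $c_*=\mathbf 1$ and
$$Qc=(c_1+c_3+2c_4,\ c_2+c_3+c_4).$$
The closed sets are $\emptyset,\{1\},\{2\},I$, and Theorem 3(b) gives (UFEC).

The positive equilibria are $(x,y,xy,x^2y)$. The Jacobian of $q$ with respect to $(\log x,\log y)$ is the positive definite matrix
$$H=\begin{pmatrix}x+xy+4x^2y&xy+2x^2y\\xy+2x^2y&y+xy+x^2y\end{pmatrix}.$$
Condition (PM) would require $H^{-1}\bar q\ge0$ for all $x,y>0$, that is,
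$$(1+x+x^2)\bar q_1\ge(x+2x^2)\bar q_2,\qquad(1+y+4xy)\bar q_2\ge(y+2xy)\bar q_1 .$$
Letting $x\to\infty$ in the first inequality gives $\bar q_1\ge2\bar q_2$. Letting $x\to0$ and $y\to\infty$ in the second gives $\bar q_2\ge\bar q_1$. Since $\bar q\ge0$, we get $\bar q=0$. But $\Psi(0)=0$ is not positive, so (PM) fails.

**Networks without (UFEC).** The three networks of [MPS, Remark 3.9] are
$$X\rightleftharpoons2X;\qquad X_1+X_2\rightleftharpoons2X_1;\qquad\{2X_1\rightleftharpoons X_2,\ X_1\rightleftharpoons2X_2\}.$$
In each, every proper closed set $P$ has $V\cap\mathbb R^P=0$. So they are regular, and Theorem 1 gives their full Γ-limit when they are coupled to arbitrary slow reactions.

For the fast enzyme mechanism $X_1+E\rightleftharpoons Y\rightleftharpoons X_2+E$, the only non-regular closed set is $\{X_1,X_2\}$. Thus $\Sigma$ consists of the classes with zero total enzyme.

**A nonlocal limit.** Take only the fast reaction $Y\rightleftharpoons Y+X$, with unit rate constants. Along curves of finite cost $y$ is constant, and $\mathfrak D_\varepsilon(x,y)=G_{y/\varepsilon}(x)$, where
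$$G_\lambda(x)=\int_0^T\big[\mathsf C(\dot x|\lambda\sqrt x)+2\lambda(\sqrt x-1)^2\big]dt .$$
For Lipschitz $x\ge2$, the Γ-limit at $(x,0)$ is $\min_{\lambda\ge0}G_\lambda(x)$. For the upper bound take $y=\lambda\varepsilon$. For the lower bound, the second term keeps $y^\varepsilon/\varepsilon$ bounded, and Ioffe's theorem applies along a subsequence on which it converges.

Now let $x$ be constant on $[0,T/2]$ and nonconstant on $[T/2,T]$. The first half alone has minimum $0$, attained only at $\lambda=0$. The whole curve requires $\lambda>0$. So the limit on $[0,T]$ strictly exceeds the sum of the limits on the two halves, and it is not an integral functional.
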